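# Random Strotz Preferences without Continuity

Claude

*Autonomous unpublished manuscript*

## Abstract

A random Strotz agent ranks menus by the expected commitment utility of whatever a randomly drawn future self will take from them. Existing axiomatizations cover special cases, in which there is a single tempted self or the preference is Lipschitz continuous. We characterize the whole model. A preference over compact menus of lotteries has a random Strotz representation if and only if it is a weak order satisfying Independence, Upper Semicontinuity and Weak Set Betweenness. The distribution of selves is unrestricted.

For finite menus we extend the result to arbitrary convex sets of alternatives, with and without explicit tie-breaking. We also show how the ranking of menus reveals the stochastic choice that the agent anticipates, and we characterize the case in which future selves distort only beliefs.

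## 1 Introduction

Since Strotz (1955), economists have modeled temptation by letting one self choose a menu and another self choose from it. When the first self is unsure what the second will want, the result is the *random Strotz model* of Dekel and Lipman (2012). It describes a consumer with fluctuating present bias as well as a principal who delegates to an agent of unknown type, and it underlies the analysis of naivete in Ahn, Iijima, Le Yaouanq and Sarver (2019). Dekel and Lipman show that the representation is unique. To our knowledge, the question of *which* preferences have such a representation has remained open.

This paper answers that question. The observable is a preference over menus, and the only substantive axiom is Weak Set Betweenness, due to Dekel, Lipman and Rustichini (2009). It says that if every item of one menu is at least as good a commitment as every item of another, then their union is ranked between them.

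The difficulty is discontinuity. A small change in a menu can switch the choice of a future self and make the value of the menu jump. The standard method of Dekel, Lipman and Rustichini (2001) and Dekel, Lipman, Rustichini and Sarver (2007) treats the value as a Lipschitz functional of support functions, so it does not apply. We work with the choices of the selves instead.

The closest results are the following; Lipman and Pesendorfer (2013) survey the area.

- Gul and Pesendorfer (2001) characterize costly self-control, and allow for one deterministic Strotz self by weakening continuity to upper semicontinuity.
- Chatterjee and Krishna (2009) axiomatize the case in which a single tempted self takes over with some probability.
- Stovall (2010) shows that, for continuous preferences with finitely many subjective states, Weak Set Betweenness characterizes mixtures of Gul–Pesendorfer preferences.
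- Dekel and Lipman (2012) show that such mixtures, finite or not, are the random Strotz preferences whose intensity of temptation is smoothly distributed. Their characterization by Weak Set Betweenness requires Lipschitz continuity.

None of these covers two deterministic selves who both disagree with the commitment ranking. In a related direction, Higashi, Ozbek and Takeoka (2025) use menu preferences to axiomatize the persuasion of a biased agent.

Our main tool has an analog in dynamic stochastic choice. Duraj (2018, Lemma 8), building on Frick, Iijima and Strzalecki (2019), compares two unrelated choice histories by mixing each with a part of the other. By linearity, mixing leaves the revealed information unchanged. After mixing, however, the menus have a common part, and an axiom about nested menus can be applied. We use a similar cross-mixing on menu preferences. We cut a menu into slabs along the level sets of commitment utility, and mix each slab with the floor of the corresponding slab of a second menu. The resulting menus are nested, so Weak Set Betweenness ranks them. It follows that the agent prefers one menu to another whenever *every* conceivable self would make a better choice from it. The distribution of selves is constructed from this fact.

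Section 2 gives the characterization for compact menus, together with the continuous case. Section 3 treats finite menus over an arbitrary convex set. Section 4 recovers anticipated stochastic choice from the menu preference and studies temptation in beliefs. Section 5 concludes, and the appendix contains all proofs. We begin with two examples.

### 1.1 Examples

#### 1.1.1 Random present bias

An alternative $p\in[0,1]^2$ specifies an early and a late payoff. Ex ante the agent values it at $p_1+p_2$. When the time comes she maximizes $p_1+\beta p_2$, where $\beta$ is random, and breaks ties in favor of her ex-ante ranking. For $t\in(0,1)$ the menu $\{(t,0),(0,1)\}$ is worth
$$t+(1-t)\Pr(\beta\ge t).$$
This expression jumps at every atom of $\beta$ in $(0,1)$. If $\beta$ has the Cantor distribution, it is continuous but not Lipschitz.

Now let $\beta$ equal $1/4$ or $3/4$ with equal probability, and take $p=(0,1)$, $q=(0.5,0)$ and $r=(0.2,0.75)$. The menus $\{p,q\}$ and $\{p,r\}$ are worth $0.75$ and $0.95$, whereas their union is worth $0.725$. This agent violates continuity as well as the Set Betweenness axiom of Gul and Pesendorfer (2001). Theorem 1 covers her.

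#### 1.1.2 Selling to an unknown buyer

An alternative consists of allocation probabilities and a price. The seller cares about the price and the buyer maximizes his surplus. Expected revenue from a menu, with ties broken in the seller's favor, is a random Strotz value. It is discontinuous even for posted prices when valuations are discrete. Theorem 1 describes exactly which rankings of menus can be attributed to a Bayesian principal facing some distribution of expected utility maximizers.

## 2 Random Strotz preferences over compact menus

**Set up.** Alternatives form a convex subset $M$ of a real vector space, with at least two points. The leading case is $M=\Delta(Z)$, the set of lotteries over a finite prize set $Z$. We translate $M$ so that $0\in M$ and write $L$ for its span. Up to constants, the expected utility functions on $M$ are the elements of $L^*$, the space of linear functionals on $L$.

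In this section $L$ is finite-dimensional and $M$ is compact. A *menu* is a nonempty compact subset of $M$, and menus carry the Hausdorff metric. Sums and mixtures of sets are taken elementwise. The observable is a binary relation $\succsim$ on menus.

### 2.1 Representation

Fix a commitment utility $u\in L^*$. A self with utility $w\in L^*$ delivers from the menu $A$ the value
$$U_w(A)=\max\Big\{u(p):p\in\operatorname*{arg\,max}_{q\in A}w(q)\Big\}.$$

**Definition 1.** A *random Strotz representation* of $\succsim$ is a pair $(u,\mu)$, where $\mu$ is a Borel probability measure on the unit sphere of $L^*$, such that $\succsim$ is represented by
$$V(A)=\int U_w(A)\,d\mu(w).$$

For $M=\Delta(Z)$ this is the definition of Dekel and Lipman (2012).

### 2.2 Axiomatization

**Axiom 1: Weak Order.** $\succsim$ is complete and transitive.

**Axiom 2: Independence.** For all $A,B,C$ and $\lambda\in(0,1)$, we have $A\succsim B$ if and only if $\lambda A+(1-\lambda)C\succsim\lambda B+(1-\lambda)C$.

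**Axiom 3: Upper Semicontinuity.** If $A_n\to A$ and $A_n\succsim B$ for all $n$, then $A\succsim B$.

**Axiom 4: Weak Set Betweenness.** If $\{p\}\succsim\{q\}$ for all $p\in A$ and $q\in B$, then $A\succsim A\cup B\succsim B$.

Axiom 3 lets the value jump upward in the limit, as it does when an indifferent self sides with the agent. Axiom 4 says that adding best items never hurts and adding worst items never helps. It is silent about items of intermediate quality.

**Theorem 1.** *A preference over compact menus has a random Strotz representation if and only if it satisfies Axioms 1–4.*

The intuition for sufficiency is as follows. In a menu with only two levels of commitment utility, all that matters is whether the self picks from the upper level. Axiom 4, combined with cross-mixing, makes the value of such a menu monotone in the set of selves who do so. Independence makes the value of any finite menu a sum of values of two-level menus. Axiom 3 determines how ties are broken and carries the representation over to compact menus.

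The theorem also settles the continuous case, without a Lipschitz condition.

**Corollary 1.** *A preference satisfies Axioms 1, 2 and 4 and has closed upper and lower contour sets if and only if it has a random Strotz representation such that, for every menu $A$, the function $u$ is constant on $\arg\max_A w$ for $\mu$-almost every $w$.*

## 3 Finite menus over an arbitrary convex set

**Set up.** Now $M$ is any convex set with at least two points, and menus are its nonempty finite subsets. This includes Anscombe–Aumann acts over an infinite prize space. It also includes the recursive domains of Frick, Iijima and Strzalecki (2019) and Duraj (2018), where a prize contains a continuation menu. We write $A_n\to A$ if all these menus lie in one finite-dimensional subspace and converge there in the Hausdorff metric.

### 3.1 Representations

As in random expected utility (Gul and Pesendorfer, 2006), it is useful to model tie-breaking explicitly. A *lexicographic self* is a convex cone $P\subseteq L$ with
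$$P\cup(-P)=L,\qquad P\cap(-P)=\{0\}.$$
She ranks $p$ weakly above $q$ when $p-q\in P$, so she has a unique best item $c_P(A)$ in each menu. In finite dimensions she applies a list of expected utilities one after another (Hausner, 1954).

Let $\mathcal O\subseteq\{0,1\}^L$ be the set of these selves. Each defining condition involves finitely many vectors at a time. Hence $\mathcal O$ is closed in the product topology, and is a compact Hausdorff space.

**Definition 2.**

1) A *lexicographic random Strotz representation* consists of $u\in L^*$ and a Radon probability measure $\pi$ on $\mathcal O$ such that $V(A)=\int u(c_P(A))\,d\pi(P)$ represents $\succsim$.

2) A *random Strotz representation* consists of $u\in L^*$ and a map $W$ from a probability space to $L^*$, with $W(p)$ measurable for each $p$, such that $V(A)=\mathbb E[U_W(A)]$ represents $\succsim$.

### 3.2 Axiomatic characterizations

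On compact menus the next two axioms follow from Axioms 1–3, as the proof of Lemma 1 shows.

**Axiom 5: Indifference to Randomization.** If $\operatorname{conv}A=\operatorname{conv}B$, then $A\sim B$.

**Axiom 6: Mixture Continuity.** For all $A,B,C$, the sets $\{\lambda:\lambda A+(1-\lambda)B\succsim C\}$ and $\{\lambda:C\succsim\lambda A+(1-\lambda)B\}$ are closed in $[0,1]$.

**Theorem 2.** *A preference over finite menus has a lexicographic random Strotz representation if and only if it satisfies Axioms 1, 2, 4, 5 and 6.*

Theorem 2 allows selves who break ties against the agent. Upper Semicontinuity removes this possibility and yields real-valued utilities, whatever the dimension of $M$.

**Theorem 3.** *A preference over finite menus has a random Strotz representation if and only if it satisfies Axioms 1–5.*

## 4 What the menu preference reveals

### 4.1 Anticipated stochastic choice

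Lu (2016) and Duraj (2018) derive a menu preference from stochastic choice. The menus used in our proof allow the reverse step. For a set $A$, define the *slice*
$$A_t=\{p\in\operatorname{conv}A:u(p)=t\}.$$
In the setting of Section 3, a slice is identified with its finite set of vertices.

**Proposition 1.** *Suppose that $\succsim$ has a random Strotz representation. Let $A$ be a finite menu on which $u$ takes the values $t_0<\dots<t_n$. For $1\le j\le n$, pick $p\in A_{t_j}$ and $q\in A_{t_{j-1}}$. The probability that the future self takes from $A$ an item with $u\ge t_j$ is the unique $\lambda$ such that*
$$A_{t_{j-1}}\cup A_{t_j}\ \sim\ \{\lambda p+(1-\lambda)q\}.$$

Thus, if no two items of $A$ are indifferent as commitments, then $n$ indifferences reveal all anticipated choice probabilities on $A$. An analyst can compare these with observed frequencies to test whether the agent is sophisticated. In the setting of Section 2, Dekel and Lipman (2012) already showed that $\mu$ is unique when $u$ is nonconstant.

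### 4.2 Temptation in beliefs

Let $M=\Delta(Z)^S$, with $Z$ and $S$ finite, and identify lotteries with constant acts. In the spirit of Epstein (2006), a future self may share the agent's taste but hold different beliefs.

**Axiom 7: Statewise Dominance.** Some two constant acts are strictly ranked. Moreover, if $\{f(s)\}\succ\{g(s)\}$ for all $s\in S$, then $\{f,g\}\sim\{f\}\succ\{g\}$.

**Proposition 2.** *A preference over compact menus of acts satisfies Axioms 1–4 and 7 if and only if there are a nonconstant expected utility $v$ on $\Delta(Z)$, a prior $q\in\Delta(S)$ and a Borel probability measure $\nu$ on $\Delta(S)$ such that it is represented by*
$$V(A)=\int\max\Big\{q\cdot(v\circ f):f\in\operatorname*{arg\,max}_{g\in A}\,r\cdot(v\circ g)\Big\}\,d\nu(r).$$

## 5 Conclusion

Weak Set Betweenness was known to characterize uncertain temptation when preferences are sufficiently smooth. We have shown that, under Independence and Upper Semicontinuity, it characterizes the entire random Strotz model.

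Two questions remain. We have not treated infinite menus over an infinite-dimensional $M$, and Theorem 3 makes no claim that the selves are continuous in prizes. We also have no axiom that singles out the mixtures of Gul–Pesendorfer preferences among the continuous preferences of Corollary 1.

---

# Appendix

Appendix A constructs a linear value from the axioms. Appendix B proves the dominance property, which is the central step. Appendix C proves Theorem 2. Appendix D deals with ties and compact menus and proves Theorems 1 and 3. Appendix E contains the proofs for Section 4.

## A Linear values

Let $\mathcal D$ be the family of nonempty compact subsets of $L$ in the setting of Section 2. In the setting of Section 3, let it be the family of nonempty finite unions of polytopes in $L$.

A *value* is a function $V:\mathcal D\to\mathbb R$, together with some $u\in L^*$, satisfying the following.

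- **(V1)** $V(A)=V(\operatorname{conv}A)$, $V(\{p\})=u(p)$, $V(A+B)=V(A)+V(B)$, and $V(\lambda A)=\lambda V(A)$ for $\lambda>0$.
- **(V2)** If $\min_Au\ge\max_Bu$, then $V(A)\ge V(A\cup B)\ge V(B)$.

Applying (V2) to $A$ and its best or worst element gives
$$\min_Au\le V(A)\le\max_Au.\tag{1}$$
A set is *flat at level $t$* if $u=t$ on it. By (1), such a set has value $t$. If $(V,u)$ is a value, so is its *mirror image* $(-V,-u)$.

**Lemma 1.** *Under the axioms of Theorem 1, 2 or 3, the preference is represented by the restriction of a value $V$. If Axiom 3 holds, then $V(A)\ge\limsup_n V(A_n)$ whenever $A_n\to A$. In the setting of Section 3 this last claim concerns finite sets.*

**Proof.** *Step 1: convex hulls.* Consider compact menus and put $\lambda=1/(\dim L+1)$. By Carathéodory's theorem, each point of $\operatorname{conv}A$ is a convex combination of points of $A$ in which some weight is at least $\lambda$. Therefore
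$$\lambda A+(1-\lambda)\operatorname{conv}A=\operatorname{conv}A=\lambda\operatorname{conv}A+(1-\lambda)\operatorname{conv}A,$$
and Independence gives $A\sim\operatorname{conv}A$. For finite menus we have Axiom 5. In both settings we may thus regard $\succsim$ as a preference on convex hulls of menus, and these form a mixture set.

*Step 2: Axiom 3 implies Axiom 6.* Write $m_\lambda=\lambda A+(1-\lambda)B$. The first set in Axiom 6 is closed by Axiom 3. For the second, suppose that $C\succsim m_{\lambda_n}$ and $\lambda_n\to\lambda$. For large $n$, the number $\lambda_n'=\frac12+\lambda-\lambda_n$ lies in $[0,1]$, and
$$\tfrac12C+\tfrac12m_{\lambda_n'}\ \succsim\ \tfrac12m_{\lambda_n}+\tfrac12m_{\lambda_n'}=\tfrac12m_\lambda+\tfrac12m_{1/2}.$$
Axiom 3 gives $\frac12C+\frac12m_{1/2}\succsim\frac12m_\lambda+\frac12m_{1/2}$. By Independence, $C\succsim m_\lambda$.

*Step 3: an affine representation.* A weak order on a mixture set that satisfies Independence and Mixture Continuity has an affine representation (Herstein and Milnor, 1953). Call it $V_0$, and normalize $V_0(\{0\})=0$. Its range is an interval, so each set $\{V_0\ge c\}$ is empty, the whole domain, or an upper contour set. Under Axiom 3, $V_0$ is therefore upper semicontinuous.

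*Step 4: extension to $L$.* Every finite set $\{k_1,\dots,k_m\}\subseteq L$ can be moved into $M$ by a map $k\mapsto p+\varepsilon k$ with $p\in M$ and $\varepsilon>0$. Indeed, write $k_i=c_i(q_i-q_i')$ with $c_i>0$ and $q_i,q_i'\in M$. Then take $p$ to be the average of the $q_i'$, and take $\varepsilon$ small. The same holds for each bounded subset of a finite-dimensional subspace, since it lies in a polytope.

For convex $A\in\mathcal D$, choose such a pair $(p,\varepsilon)$ and define
$$V(A)=\frac{V_0(p+\varepsilon A)-V_0(\{p\})}{\varepsilon}.$$
Given another admissible pair $(p',\varepsilon')$, choose $\lambda\in(0,1)$ with $\lambda\varepsilon=(1-\lambda)\varepsilon'$. Applying $V_0$ to the identity
$$\lambda(p+\varepsilon A)+(1-\lambda)p'=(1-\lambda)(p'+\varepsilon'A)+\lambda p$$
shows that both pairs give the same number. For general $A$, put $V(A)=V(\operatorname{conv}A)$.

Taking $p=0$ and $\varepsilon=1$ shows that $V$ extends $V_0$. Homogeneity is immediate. Additivity follows from
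$$\tfrac12(p+\varepsilon A)+\tfrac12(p+\varepsilon B)=p+\tfrac\varepsilon2(A+B).$$
In particular, $u(k)=V(\{k\})$ is linear. Property (V2) and upper semicontinuity are inherited from $V_0$, by using one pair $(p,\varepsilon)$ for all the sets involved. ∎

If $u=0$, then $V=0$ by (1), and any distribution of selves represents the preference. In the sufficiency proofs we therefore assume $u\ne0$.

## B Slicing and dominance

Throughout this section $(V,u)$ is a value.

**Lemma 2 (Slicing).** *Let $A\in\mathcal D$ be convex, and let $\min_Au=t_0<\dots<t_n=\max_Au$. Define the slabs $A^j=\{p\in A:t_{j-1}\le u(p)\le t_j\}$. Then*
$$V(A)=t_0+\sum_{j=1}^n\big(V(A^j)-t_{j-1}\big).$$

**Proof.** For a level $t\in[t_0,t_n]$, let $A^{\le}$ and $A^{\ge}$ be the parts of $A$ where $u\le t$ and $u\ge t$. We use the classical identity (Sallee, 1966)
$$A+A_t=A^{\le}+A^{\ge}.$$
The left side is contained in the right because $A_t$ lies in both parts. Conversely, let $p\in A^{\le}$ and $q\in A^{\ge}$. The segment $[p,q]$ contains some $r\in A_t$, and it then also contains $p+q-r$. This proves the identity.

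By (V1) and (1), we get $V(A)+t=V(A^{\le})+V(A^{\ge})$. Now cut successively at $t_1,\dots,t_{n-1}$. ∎

**Lemma 3 (Cross-mixing).** *Let $X^-,Y^-\in\mathcal D$ be flat at level $s$, and let $X^+,Y^+\in\mathcal D$ be flat at level $t>s$. If $X^-+Y^+\subseteq X^++Y^-$, then*
$$V(X^-\cup X^+)\ge V(Y^-\cup Y^+).$$

**Proof.** Add to each of the two sets the floor of the other:
$$\begin{aligned}
E&=(X^-\cup X^+)+Y^-=(X^-+Y^-)\cup(X^++Y^-),\\
F&=(Y^-\cup Y^+)+X^-=(X^-+Y^-)\cup(X^-+Y^+).
\end{aligned}$$
By hypothesis, $E=F\cup(X^++Y^-)$. The set $X^++Y^-$ is flat at level $s+t=\max_Fu$. Hence (V2) gives $V(E)\ge V(F)$. Finally, $V(E)=V(X^-\cup X^+)+s$ and $V(F)=V(Y^-\cup Y^+)+s$. ∎

Say that $P\in\mathcal O$ *refines* $w\in L^*$ if $w(k)>0$ implies $k\in P$. In that case $c_P(A)$ maximizes $w$ on $A$. Every $w$ has a refinement: break its ties by the sign of the first nonzero coordinate in a well-ordered basis of $L$.

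We also use the following fact repeatedly. For every $w\in L^*$, the function $r\mapsto\max_{A_r}w$ is concave on $[\min_Au,\max_Au]$, because $\operatorname{conv}A$ is convex.

**Lemma 4 (Dominance).** *Let $A,B\subseteq L$ be finite and nonempty. If $u(c_P(A))\ge u(c_P(B))$ for all $P\in\mathcal O$, then $V(A)\ge V(B)$.*

**Proof.** *Step 1: decomposition.* Let $t_0<\dots<t_n$ be the values of $u$ on $A\cup B$. For $C\in\{A,B\}$ define
$$\theta_j(C)=\begin{cases}
t_j-t_{j-1}&\text{if }t_j\le\min_Cu,\\
0&\text{if }t_{j-1}\ge\max_Cu,\\
V(C_{t_{j-1}}\cup C_{t_j})-t_{j-1}&\text{otherwise.}
\end{cases}$$
In the third case both slices are nonempty. No vertex of $\operatorname{conv}C$ lies strictly between them, so the slab between them is their convex hull. Lemma 2 and (1) therefore give
$$V(C)=t_0+\sum_{j=1}^n\theta_j(C),\qquad 0\le\theta_j(C)\le t_j-t_{j-1}.$$
It suffices to prove $\theta_j(A)\ge\theta_j(B)$ for every $j$.

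*Step 2: the extreme cases.* Applying the hypothesis to refinements of $u$ and $-u$ gives $\max_Au\ge\max_Bu$ and $\min_Au\ge\min_Bu$. So if $B$ is in the first case, then $A$ is too, and if $A$ is in the second case, then $B$ is too. The inequality is immediate whenever $A$ is in the first case or $B$ is in the second. We may thus assume that both are in the third case.

*Step 3: nesting.* Write $s=t_{j-1}$ and $t=t_j$. We claim that
$$A_s+B_t\subseteq A_t+B_s.$$
Suppose not. Both sets are polytopes, so separation yields $v\in L^*$ with
$$\max_{A_t}v-\max_{A_s}v<\max_{B_t}v-\max_{B_s}v.$$
Adding $au$ to $v$ adds $a(t-s)$ to both sides. For a suitable $a\in\mathbb R$, the functional $w=v+au$ therefore satisfies
$$\max_{A_t}w<\max_{A_s}w,\qquad\max_{B_t}w>\max_{B_s}w.$$
By concavity, every maximizer of $w$ in $A$ has $u<t$, and hence $u\le s$. Likewise, every maximizer of $w$ in $B$ has $u>s$, and hence $u\ge t$. A refinement $P$ of $w$ then has $u(c_P(A))<u(c_P(B))$, contrary to the hypothesis.

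The claim and Lemma 3 give $\theta_j(A)\ge\theta_j(B)$. ∎

## C Proof of Theorem 2

For finite $A\subseteq L$, define $f_A(P)=u(c_P(A))$. This function is continuous on $\mathcal O$, since it depends only on which of the finitely many differences $p-q$, with $p,q\in A$, belong to $P$. It depends on $A$ only through $\operatorname{conv}A$. Moreover,
$$f_{A+B}=f_A+f_B,\qquad f_{\lambda A}=\lambda f_A\quad(\lambda>0).$$

**Necessity.** These properties give Axioms 1, 2, 5 and 6. For Axiom 4, note that $f_{A\cup B}(P)$ equals $f_A(P)$ or $f_B(P)$. If $\min_Au\ge\max_Bu$, it follows that $f_A\ge f_{A\cup B}\ge f_B$, and we integrate.

**Sufficiency.** Take the value $V$ of Lemma 1. The differences $f_A-f_B$ form a linear subspace $\mathcal E$ of $C(\mathcal O)$. Define
$$\Lambda(f_A-f_B)=V(A)-V(B).$$
If $f_A-f_B=f_{A'}-f_{B'}$, then $f_{A+B'}=f_{A'+B}$. Lemma 4, applied in both directions, gives $V(A)+V(B')=V(A')+V(B)$. Thus $\Lambda$ is well defined. It is linear by (V1), and it is nonnegative on nonnegative functions by Lemma 4.

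Since $u\ne0$, singletons show that $\mathcal E$ contains the constants and that $\Lambda(1)=1$. Hence $\Lambda(g)\le\max g$ for all $g\in\mathcal E$. By the Hahn–Banach theorem, $\Lambda$ extends linearly to $C(\mathcal O)$ with the same bound, and the extension is positive. The Riesz representation theorem yields a Radon probability measure $\pi$ such that
$$V(A)=\int u(c_P(A))\,d\pi(P)\quad\text{for all finite }A\subseteq L.\tag{2}$$
This is the required representation. ∎

The derivation of (2) used only the fact that $V$ is a value. It therefore applies in both settings.

## D Proofs of Theorems 1 and 3

### D.1 Necessity

Fix $w\in L^*$. The set of maximizers of $w$ in $A+B$ is the sum of its sets of maximizers in $A$ and in $B$. Its maximizers in $\operatorname{conv}A$ form the convex hull of its maximizers in $A$. Thus $U_w$ satisfies (V1). Since $U_w(A\cup B)\in\{U_w(A),U_w(B)\}$, it also satisfies (V2).

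Suppose that $(w_n,A_n)\to(w,A)$ in a finite-dimensional space. Any limit point of maximizers of $w_n$ in $A_n$ maximizes $w$ in $A$. Hence $U_w(A)$ is jointly upper semicontinuous in $(w,A)$, and in particular measurable in $w$.

Along a convergent sequence of menus, the values $U_w$ are bounded uniformly in $w$. By Fatou's lemma, any probability mixture of the $U_w$ is therefore an upper semicontinuous value. This gives Axioms 1–5.

### D.2 Tie-breaking

Let $F\neq\{0\}$ be a finite-dimensional subspace of $L$ with a fixed inner product.

**Lemma 5.** *For each $P\in\mathcal O$ there is a unique unit functional $w_F(P)\in F^*$ that is nonnegative on $P\cap F$. If $k\in F$ and $w_F(P)(k)>0$, then $k\in P$. The map $P\mapsto w_F(P)$ is continuous.*

**Proof.** The set $(P\cap F)\setminus\{0\}$ is convex and omits $0$. Separation gives a unit functional $w$ that is nonnegative on it. If $k\in F\setminus P$, then $-k\in P$, and so $w(k)\le0$. This proves the second claim. Any other such unit functional $w'$ is therefore nonnegative on $\{w>0\}$, which forces $w'=w$.

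Finally, let a net $P_\alpha$ converge to $P$. Each $k\in P\cap F$ eventually belongs to $P_\alpha$. Every cluster point of $w_F(P_\alpha)$ is thus nonnegative on $P\cap F$, and so equals $w_F(P)$. Compactness of the sphere gives continuity. ∎

The next lemma uses a small perturbation to expose ties, a device also found in Ahn and Sarver (2013) and Duraj (2018, Lemmas 5 and 6).

**Lemma 6.** *Let $V$ be an upper semicontinuous value satisfying (2), and suppose that $u$ is nonzero on $F$.*

1. *For each $k\in F$ with $u(k)>0$, it holds $\pi$-almost surely that $k\in P$ if and only if $w_F(P)(k)\ge0$.*
2. *For each finite $A\subseteq F$, it holds $\pi$-almost surely that $u(c_P(A))=U_{w_F(P)}(A)$.*

**Proof.** 1. Put $H=F\cap\ker u$. Choose a finite $D\subseteq H$ whose convex hull is a neighborhood of $0$ in $H$, with $D=\{0\}$ if $H=\{0\}$. Define
$$B_\varepsilon=\{0\}\cup(k+\varepsilon D).$$

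Let $w=w_F(P)$ satisfy $w(k)\ge0$. We always have $\max_Dw\ge0$. If $w(k)=0$, then $w$ is not a multiple of $u|_F$, so it is nonzero on $H$ and $\max_Dw>0$. In either case $w$ is strictly positive somewhere on $k+\varepsilon D$. The self $P$ therefore does not choose $0$ from $B_\varepsilon$. By (2),
$$V(B_\varepsilon)\ge u(k)\,\pi\{P:w_F(P)(k)\ge0\}.$$

As $\varepsilon\to0$, we have $B_\varepsilon\to\{0,k\}$. Upper semicontinuity gives
$$u(k)\,\pi\{P:k\in P\}=V(\{0,k\})\ge u(k)\,\pi\{P:w_F(P)(k)\ge0\}.$$
The event on the left is contained in the event on the right, so they differ by a null set.

2. The item $c=c_P(A)$ maximizes $w_F(P)$ on $A$. Suppose that another maximizer $p$ has $u(p)>u(c)$. Then $k=p-c$ satisfies $u(k)>0$, $w_F(P)(k)=0$ and $k\notin P$. There are finitely many possible differences $k$, so by part 1 this happens with probability zero. ∎

### D.3 From finite to compact menus

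**Lemma 7.** *In the setting of Section 2, two upper semicontinuous values that agree on finite sets agree on all compact sets.*

**Proof.** The two values have the same $u$, and by (V1) they agree on finite unions of polytopes. Let $V$ denote either of them.

*Step 1: two levels.* Let $X$ and $Y$ be compact, convex and flat, with $X$ at the higher level. Choose polytopes $X_m\supseteq X$, flat at the level of $X$, with $X_m\to X$. Choose finite sets $Y_m\subseteq Y$ with $Y_m\to Y$. Two applications of (V2) give
$$V(X_m\cup Y_m)\ge V(X\cup Y_m)\ge V(X\cup Y).$$
Together with upper semicontinuity, this shows that $V(X\cup Y)=\lim_mV(X_m\cup Y_m)$. Hence the two values agree on $X\cup Y$.

*Step 2: bounds for a slab.* Let $A$ be compact and convex. By (1), we may assume that it is not flat. Divide $[\min_Au,\max_Au]$ by points $t_0<\dots<t_n$ into intervals of equal length $\delta$. Put
$$\theta_j=V(A_{t_{j-1}}\cup A_{t_j})-t_{j-1}\in[0,\delta]\qquad(1\le j\le n),$$
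and set $\theta_0=\delta$ and $\theta_{n+1}=0$. By Step 1, these numbers are the same for both values. We claim that the slabs of Lemma 2 satisfy
$$\theta_{j+1}\le V(A^j)-t_{j-1}\le\theta_{j-1}.\tag{3}$$

Consider the upper bound. For $j=1$ it follows from (1). For $j\ge2$, write $X=A_{t_{j-1}}$ and $Y=A_{t_{j-2}}$. Take $y\in Y$ and $p\in A^j$, with $u(p)=t_{j-1}+\sigma\delta$ and $\sigma\in[0,1]$. The point
$$x=\frac{p+\sigma y}{1+\sigma}$$
lies in $A$ and has level $t_{j-1}$, so $x\in X$. Moreover,
$$p+y=(1-\sigma)(x+y)+\sigma(2x).$$
Thus $A^j+Y$ lies in the convex hull of $(X+Y)\cup2X$. It also contains $X+Y$, and $2X=X+X$ by convexity. It follows that the sets
$$(A^j+Y)\cup2X\qquad\text{and}\qquad X+(Y\cup X)$$
have the same convex hull.

The set $2X$ is flat at level $2t_{j-1}=t_j+t_{j-2}$, which is the highest level in $A^j+Y$. By (V1) and (V2),
$$V(A^j)+t_{j-2}=V(A^j+Y)\le V\big((A^j+Y)\cup2X\big)=t_{j-1}+V(Y\cup X).$$
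Since $V(Y\cup X)=t_{j-2}+\theta_{j-1}$, this is the upper bound in (3).

The lower bound for $j=n$ follows from (1). For $j<n$, apply the last inequality to the mirror image of $V$. It becomes
$$V(A^j)+t_{j+1}\ge t_j+V(A_{t_j}\cup A_{t_{j+1}})=2t_j+\theta_{j+1},$$
which is the lower bound in (3).

*Step 3: conclusion.* Sum (3) over $j$ and use Lemma 2. Both values of $A$ lie in the interval
$$\Big[\,t_0+\sum_{j=2}^{n+1}\theta_j,\ \ t_0+\sum_{j=0}^{n-1}\theta_j\Big].$$
Its length is $\delta+\theta_1-\theta_n\le2\delta$. Letting $n\to\infty$ finishes the proof. ∎

### D.4 Sufficiency in Theorem 1, and Corollary 1

**Proof of sufficiency in Theorem 1.** Lemma 1 gives an upper semicontinuous value $V$, and Appendix C gives a measure $\pi$ satisfying (2). Let $\mu$ be the distribution of $w_L(P)$ under $\pi$. By Lemma 6,
$$V(A)=\int U_w(A)\,d\mu(w)$$
for all finite $A$. The right side is an upper semicontinuous value by Section D.1. Lemma 7 extends the equality to all compact menus. ∎

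**Proof of Corollary 1.** Suppose that the axioms hold and that lower contour sets are also closed. The argument of Lemma 1 then shows that the mirror image $(-V,-u)$ is upper semicontinuous. It satisfies (2) with the same $\pi$. The preceding proof therefore gives, with the same $\mu$,
$$V(A)=\int\min\Big\{u(p):p\in\operatorname*{arg\,max}_Aw\Big\}\,d\mu(w).$$
Hence the maximum and the minimum of $u$ on $\arg\max_Aw$ coincide almost surely.

Conversely, if they coincide almost surely for every $A$, then $V$ equals both integrals. By Section D.1, applied to $u$ and to $-u$, it is both upper and lower semicontinuous. ∎

### D.5 Sufficiency in Theorem 3

Take $V$ and $\pi$ as before. We combine the functionals $w_F(P)$ into one functional on $L$.

*Step 1: compatibility.* Fix a basis $\mathcal B$ of $L$ and an element $b_0\in\mathcal B$ with $u(b_0)\ne0$. Let $J$ range over the finite subsets of $\mathcal B$ that contain $b_0$. Write $F_J$ for the span of $J$, with $J$ orthonormal, and write $w_J$ for $w_{F_J}(P)$. For $J\subseteq J'$, uniqueness in Lemma 5 gives
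$$w_{J'}|_{F_J}=\gamma_{J,J'}\,w_J\quad\text{for some }\gamma_{J,J'}\ge0.$$
These coefficients satisfy $\gamma_{J,J''}=\gamma_{J,J'}\gamma_{J',J''}$ whenever $J\subseteq J'\subseteq J''$.

Let $E_J$ be the event that $w_J$ is not a positive multiple of $u|_{F_J}$. These events increase with $J$.

We claim that $\gamma_{J,J'}>0$ almost surely on $E_J$. Fix a countable dense subset of $\{k\in F_J:u(k)>0\}$. If $\gamma_{J,J'}=0$, then $w_{J'}$ vanishes on this subset. Outside a null set, Lemma 6 then places the whole subset in $P$. So $w_J$ is nonnegative on the half-space $\{k\in F_J:u(k)>0\}$, and is a positive multiple of $u|_{F_J}$. This proves the claim.

*Step 2: construction.* Choose $J_1\subseteq J_2\subseteq\cdots$ with $\pi(E_{J_n})\to\sup_J\pi(E_J)$, and put $E=\bigcup_nE_{J_n}$. For every $J$ we have $E_J\cup E_{J_n}\subseteq E_{J\cup J_n}$. Hence $\pi(E_J\cup E)\le\pi(E)$, that is, $\pi(E_J\setminus E)=0$.

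Outside $E$, set $W=u$. On $E$, let $I$ be the first $J_n$ such that $P\in E_{J_n}$. For $b\in\mathcal B$, set
$$W(b)=\frac{w_{I\cup\{b\}}(b)}{\gamma_{I,I\cup\{b\}}}$$
if the denominator is positive, and $W(b)=0$ otherwise. Extend $W$ linearly to $L$. By the continuity in Lemma 5, each $W(p)$ is a Borel function of $P$.

*Step 3: verification.* Let $A$ be finite, and choose $J$ with $A\subseteq F_J$. Almost surely outside $E$, the functional $w_J$ is a positive multiple of $u|_{F_J}=W|_{F_J}$.

On $E$, put $J'=I\cup J$. There are only countably many possible $I$, so by Step 1 we have $\gamma_{I,J'}>0$ almost surely. For $b\in J'$, both factors in $\gamma_{I,J'}=\gamma_{I,I\cup\{b\}}\gamma_{I\cup\{b\},J'}$ are then positive, and
$$w_{J'}(b)=\gamma_{I\cup\{b\},J'}\,w_{I\cup\{b\}}(b)=\gamma_{I,J'}\,W(b).$$
Thus $w_{J'}$ is a positive multiple of $W|_{F_{J'}}$.

Apply Lemma 6 to $F_J$ and to the countably many spaces $F_{J_n\cup J}$. It gives $u(c_P(A))=U_W(A)$ almost surely. By (2), $V(A)=\mathbb E[U_W(A)]$. ∎

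## E Proofs for Section 4

**Proof of Proposition 1.** Fix a self $w$ and put $\varphi(r)=\max_{A_r}w$. This function is concave. Its largest maximizer is $U_w(A)$, which is one of the $t_i$. Hence $U_w(A)\ge t_j$ if and only if $\varphi(t_j)\ge\varphi(t_{j-1})$.

From the menu $A_{t_{j-1}}\cup A_{t_j}$, the same self delivers $t_j$ if this inequality holds and $t_{j-1}$ otherwise. That menu is therefore worth $\lambda t_j+(1-\lambda)t_{j-1}$, where $\lambda$ is the probability that $U_w(A)\ge t_j$. This is also the value of $\{\lambda p+(1-\lambda)q\}$. Uniqueness of $\lambda$ follows from $t_j>t_{j-1}$. ∎

**Proof of Proposition 2.** Necessity follows from Theorem 1 and the fact that every belief strictly prefers a statewise strictly better act.

For sufficiency, take a constant act as the origin, and let $(u,\mu)$ be given by Theorem 1. Let $v$ be the restriction of $u$ to constant acts, which is nonzero by Axiom 7. Define
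$$K=\{k\in L:v(k(s))>0\text{ for all }s\in S\}.$$
Each $k\in K$ is a positive multiple of $f-g$ for some acts $f,g$ with $\{f(s)\}\succ\{g(s)\}$ for all $s$. Axiom 7 gives $u(k)>0$ and
$$u(f)=V(\{f,g\})=u(g)+\big(u(f)-u(g)\big)\,\mu\{w:w(k)\ge0\}.$$
Therefore $w(k)\ge0$ almost surely.

Using a countable dense subset of $K$, we conclude that $u$ and almost every $w$ are nonnegative on the closure of $K$. By Farkas' lemma, each of them has the form $k\mapsto\sum_sr_s\,v(k(s))$ with $r\ge0$ and $r\ne0$. The functionals $k\mapsto v(k(s))$ are linearly independent, so $r$ depends continuously on $w$.

The coefficients of $u$ sum to one, because $u=v$ on constant acts. Call this coefficient vector $q$. Rescale the coefficients of $w$ to sum to one, and let $\nu$ be their distribution under $\mu$. This gives the stated representation. ∎
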